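\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hscale=0.68,vscale=0.76]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\orho}{\overline{\rho}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{propositionB}{Proposition B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Generalized Positive Energy Representations of Diffeomorphism Groups without Lie Algebra Cohomology}
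\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Janssens and Niestijl proved that on a connected manifold $M$ of dimension at least two, the group $\Diff_c(M)_0$ acts trivially in every smooth projective unitary representation of generalized positive energy. Their proof rests on a computation of the continuous second cohomology of the Lie algebra of compactly supported vector fields. We give a short, elementary proof in which that computation is replaced by three explicit vector fields and one application of the Jacobi identity.
\end{abstract}

\section{Introduction}

In a quantum theory with diffeomorphism symmetry, one expects the symmetry group to act projectively on a Hilbert space, and the energy to be bounded from below. On the circle, these requirements lead to the highest weight representations of the Virasoro algebra. In higher dimensions, Janssens and Niestijl \cite{JN} showed that they force the identity component $\Diff_c(M)_0$ of the group of compactly supported diffeomorphisms to act trivially. This gives a representation-theoretic reason why asymptotic symmetries in general relativity live at infinity. The purpose of this note is to simplify the proof of their theorem.

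\subsubsection*{Generalized positive energy representations}

A complete vector field $\upsilon$ on $M$ plays the role of time translation. Its flow normalizes $\Diff_c(M)$, which yields a Lie group $\Diff_c(M)\rtimes_\upsilon\R$. In a smooth projective unitary representation of this group, the factor $\R$ is generated by a Hamiltonian $H$. The \emph{generalized positive energy} condition, introduced in \cite{Ni}, asks that the expectation value of $H$ be bounded below along the $\Diff_c(M)_0$-orbit of each vector in a dense space of smooth vectors. The bound may depend on the vector.

\subsubsection*{The main result and its consequences}

We reprove the main result of \cite{JN}, with the same hypotheses and the same conclusion.

\begin{theoremA}[Janssens--Niestijl]
Let $\upsilon$ be a complete vector field, not identically zero, on a connected manifold $M$ with $\dim(M)>1$. If a smooth projective unitary representation $\orho\colon\Diff_c(M)\rtimes_\upsilon\R\to\PU(\cH)$ has generalized positive energy at $\upsilon$, then $\orho$ is trivial on $\Diff_c(M)_0$.
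\end{theoremA}

\noindent
This covers all positive energy representations. The results on smoothly-KMS factor representations and on norm-continuous representations in \cite[Cor.~3.8 and 3.9]{JN} are deduced there from Theorem~A, so they too become independent of cohomology.

\subsubsection*{Compactly supported affine vector fields}

The main difficulty in Theorem~A is the central extension that comes with a projective representation. In \cite{JN} it is removed by proving that $H^2_{\mathrm{ct}}(\X_c(M),\R)=0$, where $\X_c(M)$ is the Lie algebra of compactly supported vector fields. That computation uses Peetre's theorem, the Poincar\'e lemma for currents, representations of $\mathfrak{sl}(n,\R)$, and a \v{C}ech argument for a sheaf of distributions. It is of independent interest, and we neither use nor reprove it.

Instead, we observe that it is enough to control a \emph{single} commutator in the central extension. The following statement, which involves only calculus, provides that control.

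\begin{propositionB}
Let $\upsilon$ be a vector field on a manifold $M$ with $\dim(M)>1$, and let $\upsilon(p)\neq0$. Then there exist $X,Y,Z\in\X_c(M)$ with $Y(p)\neq0$ and
\begin{equation}\label{eq:relations}
[\upsilon,X]=Y,\qquad [X,Y]=0,\qquad [Z,X]=X,\qquad [Z,Y]=Y.
\end{equation}
\end{propositionB}

\noindent
In any central extension, the commutator of lifts of $X$ and $Y$ is central and has weight $2$ for $Z$, so it is zero. The energy is therefore an affine function along the flow of $X$. Since it is bounded below, its slope vanishes, and this puts $Y$ in the kernel. The kernel is an invariant ideal, so it contains all of $\X_c(M)$.

\subsubsection*{Outline and further references}

Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:gpe} we derive Theorem~A from Proposition~B, which is proved in Section~\ref{sec:affine}.

Several ingredients come from earlier work. The use of product vector fields in a flow box, followed by an argument with ideals, is taken from \cite[\S3]{JN}. The principle that a vanishing double commutator with a semibounded generator produces an element of the kernel appears in \cite[\S2]{Ne}, and for generalized positive energy in \cite[Prop.~4.4]{Ni}. Lemma~\ref{lem:ideal} goes back to Shanks and Pursell \cite{SP}. Compactly supported actions of the affine group are well known (cf.\ \cite[\S3]{Hi}), and the double exponential in Lemma~\ref{lem:affine} is the flattening trick of Muller and Tsuboi (cf.\ \cite{Ts}). Weight arguments are standard in Gelfand--Fuks theory \cite{Fu}, and the Euler field is used for one in \cite[\S4]{JN}. What is added here is the choice of a compactly supported dilation transverse to $\upsilon$, which can be lifted directly to the central extension. Apart from the framework of Section~\ref{sec:prelim} and textbook facts on manifolds, everything we use is proved below.

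\section{Preliminaries}\label{sec:prelim}

Let $G:=\Diff_c(M)\rtimes_\upsilon\R$, with Lie algebra $\g=\X_c(M)\rtimes\R\upsilon$. We compute with the usual bracket of vector fields. The opposite sign convention only replaces $(Y,Z)$ by $(-Y,-Z)$ in \eqref{eq:relations}.

\subsection{Projective unitary representations}

A projective unitary representation $\orho\colon G\to\PU(\cH)$ is \emph{smooth} if the rays with a smooth orbit map $G\to\mathrm{P}(\cH)$ are dense in $\mathrm{P}(\cH)$. We work in the standard framework of \cite[Thm.~4.3 and Cor.~4.5]{JNe}, which is also the one in which \cite{JN} formulates the energy condition. For smooth $\orho$, the group
\[
\widehat G:=\{(g,U)\in G\times\mathrm{U}(\cH) : \orho(g)=[U]\}
\]
is a central Lie group extension of $G$ by the circle. The unitary representation $\rho(g,U):=U$ has a dense space $\cH^\infty$ of smooth vectors, and $\mathrm{P}(\cH^\infty)$ is the set of smooth rays.

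The Lie algebra $\widehat\g$ of $\widehat G$ acts on $\cH^\infty$ by skew-symmetric operators $d\rho(\xi)$, and
\begin{equation}\label{eq:equivariance}
d\rho(\Ad_g\xi)=\rho(g)\,d\rho(\xi)\,\rho(g)^{-1},\qquad g\in\widehat G,\ \xi\in\widehat\g.
\end{equation}
The kernel of $\widehat\g\to\g$ is central and acts by scalars. We write $\widehat W$ for a lift of $W\in\g$. For $W\in\X_c(M)$, the pullback of $\widehat G$ along the one-parameter group generated by $W$ is a two-dimensional Lie group. Hence $\widehat W$ generates a smooth one-parameter group $\exp(s\widehat W)$ in $\widehat G$.

\subsection{Generalized positive energy (GPE) representations}

\begin{definition}\label{def:gpe}
The representation $\orho$ has \emph{generalized positive energy} at $\upsilon$ if there are a lift $\widehat\upsilon$ and a dense linear subspace $\cD\subseteq\cH^\infty$ such that, for each $\psi\in\cD$, the function
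\begin{equation}\label{eq:energy}
g\longmapsto\langle\psi,-i\,d\rho(\Ad_g\widehat\upsilon)\psi\rangle
\end{equation}
is bounded below on the preimage of $\Diff_c(M)_0$ in $\widehat G$.
\end{definition}

\noindent
By \eqref{eq:equivariance}, this function is the expectation value of $H=-i\,d\rho(\widehat\upsilon)$ in $\rho(g)^{-1}\psi$. In \cite[Def.~2.7]{JN}, the element $g$ ranges over a $1$-connected regular Lie group with Lie algebra $\widehat\g$. We use the bound only for $g=\exp(s\widehat W)$ with $W\in\X_c(M)$, so the proof is the same for either formulation.

\section{GPE representations of $\Diff_c(M)\rtimes_\upsilon\R$}\label{sec:gpe}

Let $\orho$ be a smooth projective unitary representation of $G$. Its infinitesimal kernel in $\X_c(M)$ is
\[
J:=\{W\in\X_c(M) : d\rho(\widehat W)\text{ is a scalar multiple of the identity}\}.
\]
This is an ideal of $\X_c(M)$, and by \eqref{eq:equivariance} it is invariant under push-forward by $\Diff_c(M)$. Positivity enters only through the following statement.

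\begin{theorem}\label{thm:kernel}
Assume that $\dim(M)>1$ and that $\orho$ has generalized positive energy at $\upsilon$. If $\upsilon(p)\neq0$, then $J$ contains a vector field that does not vanish at $p$.
\end{theorem}

\subsection{Ideals of $\X_c(M)$}

To get from one element of $J$ to all of $\X_c(M)$, we will use a classical lemma.

\begin{lemma}\label{lem:ideal}
If an ideal $I\subseteq\X_c(M)$ contains a vector field $Y$ with $Y(p)\neq0$, then $\X_c(V)\subseteq I$ for some open neighborhood $V$ of $p$.
\end{lemma}

\begin{proof}
Choose coordinates near $p$ in which $Y=\partial_x$, where $x$ is one of the coordinates. Choose $Q\in\X_c(M)$ equal to $\frac12x^2\partial_x$ on a smaller neighborhood $V$ of $p$. Then $[Y,Q]\in I$ equals $x\partial_x$ on $V$. So for every $W\in\X_c(V)$, the ideal $I$ contains
\[
[Y,xW]-[[Y,Q],W]=[\partial_x,xW]-[x\partial_x,W]=W+dx(W)\,\partial_x.
\]
The right-hand side is $W$ with its $\partial_x$-component doubled. Every element of $\X_c(V)$ has this form.
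\end{proof}

\subsection{The proof of Theorem~\ref{thm:kernel}}

\begin{proof}
Take $X,Y,Z$ from Proposition~B. Choose lifts $\widehat X$ and $\widehat Z$, and lift $Y$ to $\widehat Y:=[\widehat\upsilon,\widehat X]$. By \eqref{eq:relations}, the elements $[\widehat X,\widehat Y]$, $[\widehat Z,\widehat X]-\widehat X$ and $[\widehat Z,\widehat Y]-\widehat Y$ project to zero in $\g$, so they are central. The Jacobi identity therefore gives
\[
0=[\widehat Z,[\widehat X,\widehat Y]]
=[[\widehat Z,\widehat X],\widehat Y]+[\widehat X,[\widehat Z,\widehat Y]]
=2\,[\widehat X,\widehat Y].
\]
Put $g_s:=\exp(s\widehat X)$. The curve $s\mapsto\Ad_{g_s}\widehat\upsilon$ has first derivative $-\Ad_{g_s}\widehat Y$ and second derivative $-\Ad_{g_s}[\widehat X,\widehat Y]=0$. Thus $\Ad_{g_s}\widehat\upsilon=\widehat\upsilon-s\widehat Y$. For $\psi\in\cD$, the value of \eqref{eq:energy} at $g_s$ is then
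\[
\langle\psi,-i\,d\rho(\widehat\upsilon)\psi\rangle-s\,\langle\psi,-i\,d\rho(\widehat Y)\psi\rangle.
\]
This is bounded below as $s$ ranges over $\R$, so $\langle\psi,d\rho(\widehat Y)\psi\rangle=0$ for all $\psi\in\cD$. By polarization and density, $d\rho(\widehat Y)$ vanishes on $\cD$. By skew-symmetry, its range is then orthogonal to $\cD$, so it vanishes on $\cH^\infty$. Hence $Y\in J$, and $Y(p)\neq0$.
\end{proof}

\subsection{The proof of Theorem~A}

\begin{proof}
Since $\upsilon\neq0$, Theorem~\ref{thm:kernel} provides a nonzero element of $J$. The orbits of $\Diff_c(M)$ on $M$ are open, so the action is transitive because $M$ is connected. As $J$ is invariant, it contains for each $q\in M$ a vector field that does not vanish at $q$. By Lemma~\ref{lem:ideal}, $M$ is covered by open sets $V$ with $\X_c(V)\subseteq J$. A partition of unity now gives $J=\X_c(M)$.

For $0\neq\psi\in\cH^\infty$, consider the smooth orbit map
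\[
\Diff_c(M)_0\to\mathrm{P}(\cH),\qquad h\mapsto\orho(h)[\psi].
\]
Its differential at the identity sends $W$ to the class of $d\rho(\widehat W)\psi$ in $\cH/\C\psi$, which is zero because $W\in J$. By equivariance the differential vanishes everywhere, so the map is constant on the connected group $\Diff_c(M)_0$. Thus for $h\in\Diff_c(M)_0$, the transformation $\orho(h)$ fixes a dense set of rays. By continuity it fixes all rays, so it is the identity of $\PU(\cH)$.
\end{proof}

\section{Compactly supported affine vector fields}\label{sec:affine}

It remains to prove Proposition~B. We first realize the Lie algebra of the affine group inside $\X_c(\R)$, and then place it in a direction transverse to $\upsilon$.

\subsection{The real line}

\begin{lemma}\label{lem:affine}
There exist $a,b\in C_c^\infty(\R)$ with $a(0)\neq0$ and $[b\,\partial_x,a\,\partial_x]=a\,\partial_x$.
\end{lemma}

\begin{proof}
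We pull back the generators of translations and dilations along a rapidly growing function. Write $r:=1-|x|$, and choose a smooth function $\phi\colon(-1,1)\to\R$ with $\phi'>0$ and
\[
\phi(x)=\sgn(x)\exp(e^{1/r})\qquad\text{for }\tfrac12\le|x|<1.
\]
This is possible because the prescribed function has positive derivative and $\phi(-\frac12)<\phi(\frac12)$. On $(-1,1)$ set $a:=1/\phi'$ and $b:=-\phi a$. Then $a(0)>0$ and
\[
ba'-ab'=\phi'a^2=a.
\]
Extend $a$ and $b$ by zero to $\R$. To see that they are smooth, let $\theta$ be the standard smooth function with $\theta(r)=e^{-1/r}$ for $r>0$ and $\theta(r)=0$ for $r\le0$. Since $\phi'(x)=r^{-2}e^{1/r}\exp(e^{1/r})$ for $\frac12\le|x|<1$, we have
\[
a(x)=r^2\,\theta(r)\,\theta(\theta(r)),\qquad b(x)=-\sgn(x)\,r^2\,\theta(r)
\]
for all $|x|\ge\frac12$. So $a$ and $b$ are smooth and supported in $[-1,1]$, and $ba'-ab'=a$ holds on all of $\R$.
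\end{proof}

\subsection{The proof of Proposition~B}

\begin{proof}
Let $n:=\dim(M)>1$. By the flow box theorem, there is a chart $B\times\R$ centered at $p$ in which $\upsilon=\partial_t$. Here $B\subseteq\R^{n-1}$ is an open box with first coordinate $t$, and the remaining side of the flow box has been reparametrized to be all of $\R$, with coordinate $x$.

Choose $f,\chi\in C_c^\infty(B)$ with $(\partial_tf)(0)\neq0$ and $\chi=1$ on $\supp f$. With $a$ and $b$ from Lemma~\ref{lem:affine}, define
\[
X:=f\,a(x)\,\partial_x,\qquad Y:=(\partial_tf)\,a(x)\,\partial_x,\qquad Z:=\chi\,b(x)\,\partial_x.
\]
These vector fields have compact support in the chart, and we extend them by zero to $M$. Clearly $[\upsilon,X]=Y$ and $Y(p)\neq0$. Functions on $B$ are annihilated by $\partial_x$, so they factor out of the brackets between $X$, $Y$ and $Z$. Therefore
\[
[X,Y]=0,\qquad [Z,X]=\chi f\,a\,\partial_x=X,\qquad [Z,Y]=\chi(\partial_tf)\,a\,\partial_x=Y.\qedhere
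\]
\end{proof}

\begin{remark}
The hypothesis $\dim(M)>1$ is used only to obtain the transverse coordinate $x$. It cannot be dropped: on the circle with $\upsilon=\partial_t$ and $X=f\partial_t$, one has $[X,Y]=(ff''-f'^2)\partial_t$, and this coefficient has integral $-2\int f'^2\,dt$. So $[X,Y]=0$ forces $Y=0$, in agreement with the existence of nontrivial projective positive energy representations of $\Diff(S^1)_0$.
\end{remark}

\end{document}
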